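\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}^2}
\newcommand{\cG}{\mathcal{G}_0}
\newcommand{\cS}{\mathcal{S}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Schatten composition operators on Dirichlet series]
{Level sets and Schatten composition operators on Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $p\ge1$ we determine which Dirichlet series induce composition operators of Schatten class $\cS_p$ on the Hardy space of Dirichlet series. The Luecking--Zhu condition is the answer when $p>1$. The trace class requires an extra weight, and for $p<1$ no weight will do. For symbols of positive characteristic we obtain nearly matching conditions on the level sets.
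\end{abstract}
\maketitle

\section{Introduction}

Our subject is the composition operators on the Hardy space of Dirichlet series. Put $\CC_\theta=\{s:\Re s>\theta\}$ and $e_k(s)=k^{-s}$. The space $\cH$ of \cite{HLS} is formed by the series $f=\sum_{k\ge1}b_ke_k$ with
$$\|f\|^2=\sum_{k\ge1}|b_k|^2<\infty .$$
These series converge in $\CC_{1/2}$, and the reproducing kernel is $\zeta(s+\bar w)$. By the Gordon--Hedenmalm theorem \cite{GH}, in the form given in \cite{QS}, the symbols of the bounded composition operators $C_\varphi f=f\circ\varphi$ on $\cH$ are the functions
$$\varphi(s)=c_0s+\psi(s),\qquad \psi=\sum_{k\ge1}c_ke_k,$$
where $c_0\ge0$ is an integer, $\psi$ converges uniformly in each $\CC_\varepsilon$, $\varepsilon>0$, and one of the following holds:
\begin{itemize}
\item $c_0=0$ and $\psi(\CC_0)\subset\CC_{1/2}$. We then write $\varphi\in\cG$.
\item $c_0\ge1$ and $\Re\psi\ge0$ on $\CC_0$. In this case $\|C_\varphi\|\le1$.
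\end{itemize}
The integer $c_0$ is called the characteristic of $\varphi$.

Let $\TT^\infty$ be the group of completely multiplicative unimodular functions $\chi$ on the positive integers, and $m$ its Haar measure. The boundary function $\psi^*(\chi)=\lim_{\sigma\to0+}\sum c_k\chi(k)k^{-\sigma}$ exists almost everywhere (see \cite{BP1,BP2}). The level sets of $\varphi$ are
$$E_\varphi(r)=\{\chi\in\TT^\infty:\Re\psi^*(\chi)\le r\}.$$
We denote by $a_n(T)$ the approximation numbers of an operator $T$, and by $\cS_p$ the class of operators with $\|T\|_p^p=\sum a_n(T)^p<\infty$.

On the disc, Schatten composition operators were described by Luecking and Zhu \cite{LZ}. For $\varphi\in\cG$ the analogue of their condition is
\begin{equation}\label{LZ}
\int_{\CC_{1/2}}\frac{M_\varphi(w)^{p/2}}{(\Re w-1/2)^{2+p/2}}\,dA(w)<\infty .
\end{equation}
Here $dA$ is area measure and $M_\varphi$ is the mean counting function, with which Brevig and Perfekt \cite{BP2} characterized compactness. Bayart and Kouroupis \cite{BK} gave separate necessary and sufficient conditions for $C_\varphi\in\cS_p$. They deduced that \eqref{LZ} is a characterization when $p\ge2$ and $\Im\varphi$ is bounded. To our knowledge, whether \eqref{LZ} is a characterization for arbitrary $\varphi\in\cG$ has remained open for every $p\ne2$. The obstacle is the almost periodicity of $\zeta$: the space $\cH$ resembles the Hardy space of $\CC_{1/2}$ only on bounded sets.

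One of our corollaries extends to $\cH$ a test of Benazzouz, El-Fallah, Kellay and Mahzouli \cite{BEKM}. The pull-back masses of a row of dyadic boxes add up to the measure of a level set, so Schatten norms can be estimated from level sets alone. Level sets also appear in our main proofs, at the contact point $\infty$. There Kolmogorov's inequality for the conjugate function bounds the level sets of every symbol, and this bound controls the effect of almost periodicity.

In section 2 we prove that \eqref{LZ} characterizes $\cS_p$ for all $\varphi\in\cG$ and all $p>1$. In section 3 we characterize the trace class, where \eqref{LZ} is no longer necessary. We also show that for $p<1$ there is no criterion of Luecking's type, whatever the weight. The last section concerns $c_0\ge1$. There we give a necessary and a sufficient condition on the level sets, which are close but do not coincide. Related questions are studied in \cite{BB,BP1,BP3,FGMM,FQV,QS}.

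Throughout, $X\lesssim Y$ stands for $X\le CY$, where $C$ may depend on the symbol and on fixed parameters such as $p$. The two-sided estimate is written $X\asymp Y$.

\section{Luecking characterization for Dirichlet series symbols}

\subsection{Pull-back measure and counting function}
In sections 2 and 3 we take $\varphi\in\cG$ and write
$$w_0=\varphi(+\infty),\qquad w=\tfrac12+x+it .$$
The pull-back measure $\mu=\mu_\varphi$ is the image of $m$ under $\varphi^*$. It is a probability measure on $\overline{\CC}_{1/2}$, and $\|C_\varphi f\|^2=\int|f|^2d\mu$ for Dirichlet polynomials $f$. For $\nu\le\mu$, let $A_\nu:\cH\to L^2(\nu)$ be the bounded extension of the restriction map. Thus $A_\mu$ and $C_\varphi$ have the same approximation numbers.

The mean counting function is defined for $w\ne w_0$ by
$$M_\varphi(w)=\lim_{\sigma\to0+}\lim_{T\to\infty}\frac{\pi}{T}\sum_{\substack{\varphi(s)=w\\ |\Im s|<T,\ \Re s>\sigma}}\Re s .$$
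By \cite{BP2}, it has the sub-mean value property on the discs of $\CC_{1/2}\setminus\{w_0\}$, it satisfies
\begin{equation}\label{littlewood}
M_\varphi(w)\le\log\Big|\frac{\bar w+w_0-1}{w-w_0}\Big|,
\end{equation}
and, for $f\in\cH$,
\begin{equation}\label{stanton}
\|C_\varphi f\|^2=|f(w_0)|^2+\frac2\pi\int_{\CC_{1/2}}|f'|^2M_\varphi\,dA .
\end{equation}

The letter $Q$ always denotes one of the dyadic squares
$$Q=\{w:\ell\le x<2\ell,\ k\ell\le t<(k+1)\ell\},\qquad \ell\in2^{\mathbb Z},\ k\in\mathbb Z,$$
and we put $\ell(Q)=\ell$, $t_Q=k\ell$. After a Cayley transform, Luecking's theorem \cite{L} reads as follows. Let $p>0$ and let $\nu$ be a positive measure on $\CC_{1/2}$. The embedding of $H^2(\CC_{1/2})$ into $L^2(\nu)$ is in $\cS_p$ if and only if $\sum_Q(\nu(Q)/\ell(Q))^{p/2}<\infty$. For the Bergman space $A^2(x\,dA)$ the same holds with $\ell(Q)^3$ in place of $\ell(Q)$.

\subsection{Composition operators}
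\begin{thm}\label{main}
Let $\varphi\in\cG$ and $1<p<\infty$. The following are equivalent.
\begin{enumerate}
\item[(i)] $C_\varphi\in\cS_p(\cH)$.
\item[(ii)] $\mu_\varphi\{\Re w=1/2\}=0$ and $\displaystyle\sum_Q\big(\mu_\varphi(Q)/\ell(Q)\big)^{p/2}<\infty$.
\item[(iii)] Condition \eqref{LZ} holds.
\end{enumerate}
\end{thm}

Three lemmas prepare the proof. The first is Kolmogorov's inequality, and bounds the level sets at infinity.

\begin{lem}\label{kolm}
For $T>0$,
$$\mu\{|w|\ge T\}\le\int\min(1,|w|/T)^2\,d\mu(w)\le 4|w_0|/T .$$
\end{lem}
\begin{proof}
The function $\varphi/(\varphi+T)$ is a Dirichlet series bounded in $\CC_0$. The mean of its boundary function is its constant term, so
$$\int\frac{w}{w+T}\,d\mu(w)=\frac{w_0}{w_0+T}.$$
Take real parts and use $\Re\frac{w}{w+T}\ge\frac{|w|^2}{(|w|+T)^2}\ge\frac14\min(1,|w|/T)^2$.
\end{proof}

The Laplace transform
$$\mathcal Lg(w)=\int_0^\infty g(v)e^{-(w-1/2)v}\,dv$$
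identifies $L^2(0,\infty)$ with $H^2(\CC_{1/2})$. For compactly supported $g$, let $J_\mu g$ be $\mathcal Lg$ regarded as an element of $L^2(\mu)$. We compare $J_\mu$ with $A_\mu$ through the map
$$U:L^2(0,\infty)\to\cH,\qquad Ug=\sum_{k\ge1}\Big(\int_{\log k}^{\log(k+1)}g(v)e^{v/2}\,dv\Big)e_k .$$
Discretizations of this kind are used on bounded sets in \cite{OS,S}. Since $UU^*=I$, we have $a_n(A_\mu U)=a_n(C_\varphi)$. Put $\langle v\rangle=\log\lfloor e^v\rfloor$. Then, for compactly supported $g$,
\begin{equation}\label{AU}
A_\mu Ug(w)=\int_0^\infty g(v)e^{v/2-w\langle v\rangle}\,dv,\qquad 0\le v-\langle v\rangle\le2e^{-v}.
\end{equation}

\begin{lem}\label{compare}
The operator $J_\mu$ extends boundedly to $L^2(0,\infty)$, and
$$a_n(A_\mu U-J_\mu)\lesssim\frac{\log(n+1)}{n}.$$
\end{lem}
\begin{proof}
The operator $R=A_\mu U-J_\mu$ has kernel $e^{v/2}(e^{-w\langle v\rangle}-e^{-wv})$. Fix an integer $N\ge3$, and let $R_N$ be the operator with kernel
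$$e^{v/2}\big(e^{-w\langle v\rangle}-e^{-w\lfloor Nv\rfloor/N}\big)\mathbf 1_{\{v<\log N\}} .$$
Its rank is at most $r=\lceil3N\log N\rceil$. If $0\le v'\le v\le v'+2$ and $\Re w\ge1/2$, then
$$e^{v/2}|e^{-wv'}-e^{-wv}|\le e\,\min\big(2,|w|(v-v')\big).$$
So the kernel of $R-R_N$ is $\lesssim\min\big(1,|w|/\max(N,e^v)\big)$ in modulus. Lemma \ref{kolm} gives
$$\|R-R_N\|_2^2\lesssim\int_0^\infty\frac{dv}{\max(N,e^v)}=\frac{1+\log N}{N}.$$
Therefore $R$ and $J_\mu$ are bounded, and
$$a_{2r}(R)\le a_r(R-R_N)\le r^{-1/2}\|R-R_N\|_2\lesssim1/N .$$
Since $N\asymp r/\log r$, the lemma follows.
\end{proof}

\begin{lem}\label{stanton2}
For $g\in L^2(0,\infty)$,
$$\|J_\mu g\|^2=|\mathcal Lg(w_0)|^2+\frac2\pi\int_{\CC_{1/2}}|(\mathcal Lg)'|^2M_\varphi\,dA .$$
\end{lem}
\begin{proof}
Write $z=w-1/2$ and $z_0=w_0-1/2$. We claim that, for $\alpha,\beta>0$,
\begin{equation}\label{expo}
\int e^{-\alpha z-\beta\bar z}\,d\mu=e^{-\alpha z_0-\beta\bar z_0}+\frac{2\alpha\beta}{\pi}\int e^{-\alpha z-\beta\bar z}M_\varphi\,dA .
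\end{equation}
For $\lambda>0$ the symbol $\varphi_\lambda=\frac12+\lambda(\varphi-\frac12)$ is in $\cG$, and $M_{\varphi_\lambda}(\frac12+\lambda z)=M_\varphi(\frac12+z)$. Polarizing \eqref{stanton} for $\varphi_\lambda$ gives \eqref{expo} when $(\alpha,\beta)=(\lambda\log j,\lambda\log k)$ with integers $j,k\ge2$. These pairs are dense in $(0,\infty)^2$. By \eqref{littlewood}, $e^{-cx}M_\varphi$ is integrable for every $c>0$, so both sides of \eqref{expo} are continuous. This proves the claim.

Integrating \eqref{expo} against $g(\alpha)\overline{g(\beta)}$ proves the lemma when $g$ has compact support in $(0,\infty)$. The general case follows by density, because $J_\mu$ is bounded and convergence in $L^2(0,\infty)$ implies pointwise convergence of $(\mathcal Lg)'$.
\end{proof}

\subsection*{Proof of Theorem \ref{main}}
For $p>1$, Lemma \ref{compare} shows that $A_\mu U-J_\mu\in\cS_p$. So (i) is equivalent to $J_\mu\in\cS_p$. We show that, for every $p>0$, this last condition is equivalent to (ii) and to (iii).

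Suppose that $\mu$ charges the line $\Re w=1/2$. Choose a compactly supported $g$ such that $\int_{\Re w=1/2}|\mathcal Lg|^2d\mu>0$. The translates $g(\cdot-r)$ tend weakly to $0$ as $r\to\infty$, while their Laplace transforms have the same modulus on the line. Hence $J_\mu$ is not compact. If $\mu$ does not charge the line, then $J_\mu$ is the embedding of $H^2(\CC_{1/2})$ into $L^2(\mu)$, and Luecking's theorem gives the equivalence with (ii).

The map $g\mapsto(\mathcal Lg)'$ is a multiple of a unitary operator onto $A^2(x\,dA)$. By Lemma \ref{stanton2} and Luecking's theorem, $J_\mu\in\cS_p$ if and only if
\begin{equation}\label{Msum}
\sum_Q\Big(\ell(Q)^{-3}\int_QM_\varphi\,dA\Big)^{p/2}<\infty .
\end{equation}
We finish as in \cite{LZ}. Let $Q^*$ be the square concentric with $Q$ and of side $3\ell(Q)/2$. The finitely many $Q$ with $w_0\in\overline{Q^*}$ contribute a finite amount to \eqref{LZ} and \eqref{Msum}, by \eqref{littlewood}. For the other squares, the sub-mean value property implies the Hardy--Littlewood inequality
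$$\sup_QM_\varphi^r\le C_r\,\ell(Q)^{-2}\int_{Q^*}M_\varphi^r\,dA,\qquad r>0 .$$
Taking $r=1$ shows that \eqref{Msum} implies \eqref{LZ}. Taking $r=p/2$ gives the converse. \hfill$\Box$

\medskip
In particular, the level set test of \cite[Proposition 3.1]{BEKM} carries over to $\cH$.

\begin{cor}
Let $\varphi\in\cG$ and $p\ge2$. If
$$\int_0^1\frac{m(E_\varphi(\frac12+\delta))^{p/2}}{\delta^{1+p/2}}\,d\delta<\infty,$$
then $C_\varphi\in\cS_p(\cH)$.
\end{cor}
\begin{proof}
The hypothesis forces $m(E_\varphi(\frac12))=0$. Moreover
$\sum_{\ell(Q)=\ell}\mu(Q)^{p/2}\le m(E_\varphi(\frac12+2\ell))^{p/2}\le1$.
Dividing by $\ell^{p/2}$ and summing over $\ell$ gives (ii).
\end{proof}

\begin{rem}\label{bounded}
If $\Im\varphi$ is bounded, Theorem \ref{main} also holds for $0<p\le1$. We may assume that $\mu$ does not charge the line, since otherwise neither $J_\mu$ nor $C_\varphi$ is compact. Write $\mu=\mu_1+\mu_2$, where $\mu_2$ is the part in $\Re w\ge2/p$. Recall that
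\begin{equation}\label{columns}
\|T\|_p^p\le\sum_k\|Te_k\|^p,\qquad 0<p\le2 .
\end{equation}
This gives $A_{\mu_2}\in\cS_p$, and Luecking's theorem gives $J_{\mu_2}\in\cS_p$. The operator $A_{\mu_1}A_{\mu_1}^*-J_{\mu_1}J_{\mu_1}^*$ has kernel $\zeta(w+\bar w')-1/(w+\bar w'-1)$. This kernel is entire in $(w,\bar w')$ and $\mu_1$ has bounded support. Expanding it in a power series shows that the operator lies in every Schatten class. Hence $A_\mu\in\cS_p$ if and only if $J_\mu\in\cS_p$.
\end{rem}

\section{Membership in $\cS_p(\cH)$ for $p\le1$}

\subsection{The trace class}
At height $t$, the frequencies $\log k$ imitate a continuum only for $k\gtrsim|t|$. These frequencies are damped by the factor $|t|^{-x}$, which becomes visible at $p=1$.

\begin{thm}\label{trace}
Let $\varphi\in\cG$. Then $C_\varphi\in\cS_1(\cH)$ if and only if $\mu_\varphi\{\Re w=1/2\}=0$ and
\begin{equation}\label{tracecond}
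\sum_Q\Big(\frac1{\ell(Q)}\int_Q|w|^{1-2\Re w}\,d\mu_\varphi(w)\Big)^{1/2}<\infty .
\end{equation}
\end{thm}

\begin{cor}
Theorem \ref{main} fails for $p=1$.
\end{cor}
\begin{proof}
Let $\varphi(s)=1+(1+2^{-s})/(1-2^{-s})$. Then $\mu_\varphi$ is the Cauchy distribution on the line $\Re w=1$. The sum \eqref{tracecond} is comparable to $\sum k^{-2}$, whereas the sum in Theorem \ref{main}(ii) is comparable to $\sum k^{-1}$.
\end{proof}

We use one lemma for each implication of Theorem \ref{trace}. For real $K\ge1$, let $P_K$ be the orthogonal projection of $\cH$ onto the span of the $e_k$ with $k\le K$.

\begin{lem}\label{local}
Let $p>0$, $K\ge1$ and $\nu\le\mu$. For every square $Q$,
$$\|\mathbf 1_QA_\nu(I-P_K)\|_p\le C_p\Big(\big(1+\ell(Q)^{-1}\big)\int_QK^{-2x}\,d\nu\Big)^{1/2}.$$
\end{lem}
\begin{proof}
Let $\ell=\ell(Q)$ and let $w_Q$ be the centre of $Q$. Write $(I-P_K)f(w)=K^{1/2-w}F(w)$. On the disc $|w-w_Q|\le\ell$ we have $x\ge\ell/2$, and hence
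$$|F(w)|^2\le\|f\|^2\sum_{k>K}\frac1k\Big(\frac Kk\Big)^{2x}\le(1+\ell^{-1})\|f\|^2 .$$
By Cauchy's estimates, $F(w)=\sum_{j\ge0}\Lambda_j(f)\,((w-w_Q)/\ell)^j$, where the linear forms $\Lambda_j$ have norm at most $(1+\ell^{-1})^{1/2}$. On $Q$ we have $|w-w_Q|\le\ell/\sqrt2$. Our operator is therefore a sum of rank one operators, and the $j$-th has norm at most $2^{-j/2}\big((1+\ell^{-1})\int_QK^{-2x}d\nu\big)^{1/2}$.
\end{proof}

Let $I_0=[-2,2)$ and $I_n=[-2^{n+1},2^{n+1})\setminus[-2^n,2^n)$ for $n\ge1$. Put
$$\Sigma_n=\{w:0<x<1,\ t\in I_n\},\qquad v_n=(n+4)\log2 .$$
Each square with $\ell(Q)\le1/2$ lies in exactly one $\Sigma_n$. Fix a smooth function $\rho\ge0$, supported in $[1/4,1/2]$, with $\int\rho=1$. For $Q\subset\Sigma_n$ of side $\ell$ define
$$g_Q(v)=\ell^{1/2}e^{it_Qv}\rho\big(\ell(v-v_n)\big).$$

\begin{lem}\label{bessel}
For $g\in L^2(\RR)$ we have $\sum_{\ell(Q)\le1/2}|\langle g,g_Q\rangle|^2\lesssim\|g\|^2$.
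\end{lem}
\begin{proof}
For fixed $n$ and $\ell$, Parseval's identity on an interval of length $2\pi/\ell$ gives
$$\sum_{Q\subset\Sigma_n,\ \ell(Q)=\ell}|\langle g,g_Q\rangle|^2\le2\pi\int|g(v)|^2\rho\big(\ell(v-v_n)\big)^2dv .$$
For fixed $n$, the windows belonging to different $\ell$ do not overlap. So
\begin{equation}\label{onen}
\sum_{Q\subset\Sigma_n}|\langle g,g_Q\rangle|^2\lesssim\|g\|^2,
\end{equation}
uniformly in $n$.

Let $I_n'$ be the $2^{n-1}$-neighbourhood of $I_n$. These sets have bounded overlap. Define $g_n$ by $\widehat{g_n}=\mathbf 1_{I_n'}\widehat g$. Since $|\widehat\rho(\xi)|\lesssim|\xi|^{-2}$, we have $\int_{\RR\setminus I_n'}|\widehat{g_Q}|^2\lesssim(2^{-n}\ell)^3$ for $Q\subset\Sigma_n$ of side $\ell$. There are at most $2^{n+2}/\ell$ such squares, whence
$$\sum_{Q\subset\Sigma_n}|\langle g-g_n,g_Q\rangle|^2\lesssim4^{-n}\|g\|^2 .$$
Now apply \eqref{onen} to $g_n$ and sum over $n$.
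\end{proof}

\subsection*{Proof of Theorem \ref{trace}}
By Theorem \ref{main} we may assume that $\mu$ does not charge the line.

The region $x\ge1$ plays no role. Indeed, $\mathbf 1_{\{x\ge1\}}A_\mu\in\cS_1$ by \eqref{columns}. Also $|w|^{1-2\Re w}\le|w|^{-2}$ there, and $\sum_{\ell(Q)\ge1}\ell(Q)^{-1}\sup_Q|w|^{-2}<\infty$. So the corresponding part of \eqref{tracecond} converges by the Cauchy--Schwarz inequality.

On $\Sigma_n$ we have $|w|^{1-2\Re w}\asymp2^{-2nx}$. Thus \eqref{tracecond} means that $\sum_{\ell(Q)\le1/2}\beta_Q<\infty$, where
$$\beta_Q^2=\frac1{\ell(Q)}\int_Q2^{-2nx}\,d\mu,\qquad Q\subset\Sigma_n .$$

1) Suppose that $\sum\beta_Q<\infty$, and put $K_n=1+2^n(n+1)^{-4}$. By Lemma \ref{kolm}, $\mu(\Sigma_n)\lesssim2^{-n}$. So \eqref{columns} gives the summable bound
$$\|\mathbf 1_{\Sigma_n}A_\mu P_{K_n}\|_1\le\mu(\Sigma_n)^{1/2}\sum_{k\le K_n}k^{-1/2}\lesssim2^{-n/2}+(n+1)^{-2}.$$
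By Lemma \ref{local}, it remains to prove that
\begin{equation}\label{high}
\sum_n\sum_{Q\subset\Sigma_n}\Big(\frac1{\ell(Q)}\int_QK_n^{-2x}\,d\mu\Big)^{1/2}<\infty .
\end{equation}
If $\ell(Q)\le1/\log(n+2)$, then $K_n^{-2x}\le2^{-2nx}(n+1)^{8x}\le e^{16}2^{-2nx}$ on $Q$. The term of \eqref{high} is then $\lesssim\beta_Q$.

The other squares are summed row by row against the level set bound. By the Cauchy--Schwarz inequality,
$$\sum_{Q\subset\Sigma_n,\ \ell(Q)=\ell}\Big(\frac{\mu(Q)}\ell\Big)^{1/2}\le\Big(\frac{2^{n+2}}\ell\Big)^{1/2}\Big(\frac{\mu(\Sigma_n)}\ell\Big)^{1/2}\lesssim\frac1\ell .$$
Hence the squares of $\Sigma_n$ with $\ell(Q)>1/\log(n+2)$ contribute $\lesssim\log(n+2)\,K_n^{-1/\log(n+2)}$. This is summable because $\log K_n\gtrsim n$.

2) Conversely, let $C_\varphi\in\cS_1$. Take $w\in Q\subset\Sigma_n$ and $\ell=\ell(Q)$. The substitution $v=v_n+y/\ell$ in \eqref{AU} gives
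$$|A_\mu Ug_Q(w)|=\ell^{-1/2}e^{-xv_n}\Big|\int\rho(y)e^{\Theta(y)}dy\Big|,$$
where
$$\Theta(y)=-\big(x+i(t-t_Q)\big)\frac y\ell+w\,(v-\langle v\rangle).$$
Here $y\le1/2$, $x<2\ell$, $|t-t_Q|<\ell$ and $|w|(v-\langle v\rangle)\le2^{n+2}\cdot2e^{-v_n}=1/2$. So $|\Im\Theta|\le1$ and $\Re\Theta\ge-1$. The real part of the integral is then at least $e^{-1}\cos1$, and therefore
$$\|\mathbf 1_QA_\mu Ug_Q\|\gtrsim\beta_Q .$$
By Lemma \ref{bessel}, there is a bounded operator $B$ which maps an orthonormal system $(\delta_Q)$ to $(g_Q)$. For $\mu(Q)>0$, let $f_Q$ be the normalization of $\mathbf 1_QA_\mu Ug_Q$ in $L^2(\mu)$. The $f_Q$ are orthonormal, so
$$\sum_Q\beta_Q\lesssim\sum_Q\langle A_\mu UB\delta_Q,f_Q\rangle\le\|A_\mu UB\|_1<\infty .$$
The theorem is proved. \hfill$\Box$

\subsection{Below the trace class}
The sums in Theorems \ref{main} and \ref{trace} both have the form
$$\Lambda_{\omega,p}(\mu)=\sum_Q\Big(\int_Q\omega\,d\mu\Big)^{p/2},$$
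with a weight $\omega$ that does not depend on the symbol. The range $p\ge1$ is the largest in which such a criterion exists.

\begin{thm}\label{nogo}
Let $0<p<1$. There is no Borel function $\omega:\CC_{1/2}\to[0,\infty)$ such that
$$C_\varphi\in\cS_p(\cH)\iff\Lambda_{\omega,p}(\mu_\varphi)<\infty$$
for all $\varphi\in\cG$ with $\inf\Re\varphi>1/2$.
\end{thm}
\begin{proof}
Suppose that $\omega$ exists, and put $q=p/2$. Fix $x_0>0$ such that $\beta=1-p(1+x_0)>0$. Put
$$\sigma_0=\tfrac12+x_0,\qquad\sigma_1=2+\tfrac1p,\qquad r_0=\sigma_1-\sigma_0>1 .$$
A small number $\kappa>0$ will be fixed at the end. The letter $T$ runs through the powers of $2$.

1) \emph{The symbols.} As in \cite{BEKM}, we use outer functions of prescribed modulus. Parametrize the unit circle by $(1+\xi)/(1-\xi)=i\tau$, so that normalized arc length becomes $dc(\tau)=d\tau/(\pi(1+\tau^2))$. For a Borel set $S\subset\RR$, let $h_S$ be an outer function on the disc with modulus $r_0$ when $\tau\in S$ and $1$ otherwise. Define
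$$\varphi_S(s)=\sigma_1+\frac{1+2^{-s}}{1-2^{-s}}+h_S(2^{-s})\,3^{-s}.$$
Then $\varphi_S\in\cG$ and $\Re\varphi_S\ge\sigma_0$. Let $u_{r,\tau}$ be the uniform probability measure on the circle $|w-\sigma_1-i\tau|=r$. As $\chi(2)$ and $\chi(3)$ are independent,
$$\mu_{\varphi_S}=\int_{\RR\setminus S}u_{1,\tau}\,dc(\tau)+\nu_S,\qquad\nu_S=\int_Su_{r_0,\tau}\,dc(\tau).$$
The first term is at most $\mu_{\varphi_\emptyset}$. This measure lives in $\Re w\ge1+1/p$, so $C_{\varphi_\emptyset}\in\cS_p$ by \eqref{columns}, and consequently $\Lambda_{\omega,p}(\mu_{\varphi_\emptyset})<\infty$. The first term therefore affects neither side of the assumed equivalence.

The circles of radius $r_0$ with $\tau\in[k,k+1)$ meet a bounded number of squares. Each square meets these circles for a bounded number of integers $k$. With $W(\tau)=\int\omega\,du_{r_0,\tau}$, we conclude that
\begin{equation}\label{additive}
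A_{\nu_S}\in\cS_p\iff\sum_{k\in\mathbb Z}\Big(\int_{S\cap[k,k+1)}W\,dc\Big)^q<\infty .
\end{equation}
Write $W_k=\int_k^{k+1}W\,dc$.

2) \emph{Long thin sets.} Let $S_T\subset[T,2T)$ meet each interval $[k,k+1)$ in measure at most $\varepsilon$. Then $\nu=\nu_{S_T}$ has mass $\lesssim\varepsilon/T$. It is carried by $\lesssim T$ squares, each of side $\asymp1$ and of mass $\lesssim\varepsilon T^{-2}$. We apply \eqref{columns} to $A_\nu P_T$, and Lemma \ref{local} to $A_\nu(I-P_T)$. Since $\|\cdot\|_p^p$ is subadditive and $p\sigma_0<1$,
$$\|A_\nu\|_p^p\lesssim\sum_{k\le T}\big(\varepsilon T^{-1}k^{-2\sigma_0}\big)^q+T\big(\varepsilon T^{-2-2x_0}\big)^q\lesssim\varepsilon^qT^\beta ,$$
with constants independent of $S_T$.

Take $\varepsilon_T=1/\lceil T^{(\beta+\kappa)/q}\rceil$. For $T\le k<2T$, cut $[k,k+1)$ into intervals of length $\varepsilon_T$, and keep one on which $\int W\,dc\ge\varepsilon_TW_k$. Let $S$ be the union of all the intervals kept. Then $\|A_{\nu_S}\|_p^p\lesssim\sum_TT^{-\kappa}<\infty$. By \eqref{additive},
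\begin{equation}\label{Wbound}
\sum_{T\le k<2T}W_k^q\lesssim\varepsilon_T^{-q}\lesssim T^{\beta+\kappa}.
\end{equation}

3) \emph{Short full sets.} Let $N=\lfloor T^{1-\beta-2\kappa}\rfloor$. By \eqref{Wbound}, there is an interval $B_T\subset[T,2T)$ of length $N$, with integer endpoints, such that $\sum_{k\in B_T}W_k^q\lesssim T^{-\kappa}$. By \eqref{additive}, $A_{\nu_S}\in\cS_p$ for $S=\bigcup_TB_T$. Hence the operators
$$X_T=A_{\nu_{B_T}}(P_{2N}-P_N)$$
are bounded in $\cS_p$.

The measure $\nu_{B_T}$ has mass $\asymp NT^{-2}$, and a fixed proportion of it lies in $x\le x_0+\kappa$. So
$$\|X_T\|_2^2=\sum_{N<k\le2N}\int k^{-2\Re w}\,d\nu_{B_T}\gtrsim T^{-2}N^{1-2x_0-2\kappa}.$$
Next let $f$ be in the range of $P_{2N}-P_N$. The sub-mean value inequality on discs of radius $\kappa$ gives $\int|f|^2d\nu_{B_T}\lesssim T^{-2}\int_\Pi|f|^2dA$. Here $\Pi$ is a rectangle in $\Re w\ge\sigma_0-\kappa$, of bounded width and of height $N+O(1)$. The mean value theorem \cite{MV} states that
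$$\int_I\Big|\sum_{k\le2N}b_kk^{-it}\Big|^2dt\lesssim(|I|+N)\sum|b_k|^2$$
for every interval $I$. It follows that $\|X_T\|^2\lesssim T^{-2}N^{-2x_0+2\kappa}$. Therefore
$$\|X_T\|_p^p\ge\|X_T\|_2^2\,\|X_T\|^{p-2}\gtrsim T^{-p}N^{1-px_0-4\kappa}.$$
The right side is comparable to a power of $T$. As $\kappa\to0$, the exponent tends to
$$(1-\beta)(1-px_0)-p=p\,x_0\,\beta>0 .$$
For small $\kappa$, the family $(X_T)$ is thus unbounded in $\cS_p$. This is a contradiction.
\end{proof}

\section{Positive characteristic and level sets}

Let $\varphi(s)=c_0s+\psi(s)$ with $c_0\ge1$, and put $\vartheta=\inf_{\CC_0}\Re\psi$. Brevig and Perfekt \cite{BP3} showed that $a_n(C_\varphi)=n^{-\vartheta+o(1)}$, so only the exponent $p=1/\vartheta$ is in question. They also obtained sharp estimates when $\psi$ involves a sufficiently sparse set of primes. We make no assumption on the primes.

\begin{thm}\label{positive}
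Let $c_0\ge1$, $\vartheta>0$ and $p=1/\vartheta$.
\begin{enumerate}
\item If $\displaystyle\int_0^{1/2}\frac{m(E_\varphi(\vartheta+\delta))^{p/2}}{\delta^{2+\varepsilon}}\,d\delta<\infty$ for some $\varepsilon>0$, then $C_\varphi\in\cS_p(\cH)$.
\item If $C_\varphi\in\cS_p(\cH)$, then $\displaystyle\int_0^{1/2}\frac{m(E_\varphi(\vartheta+\delta))^{p/2}}{\delta^{2}\log(1/\delta)}\,d\delta<\infty$.
\end{enumerate}
\end{thm}

Put $\eta=\psi-\vartheta$, and let $V$ be the composition operator with symbol $c_0s+\eta$. It is a contraction, and $C_\varphi=VD$, where $De_k=k^{-\vartheta}e_k$. The boundary function of $Ve_k$ is
$$\phi_k(\chi)=\chi(k)^{c_0}k^{-\eta^*(\chi)}.$$
We have $\phi_{jk}=\phi_j\phi_k$ and $\|\phi_k\|^2=\lambda(\log k)$, where
$$\lambda(u)=\int e^{-2u\Re\eta^*}dm=\int_0^\infty2ue^{-2u\delta}\,m(E_\varphi(\vartheta+\delta))\,d\delta .$$

The next lemma is an approximate form of the orthogonal decomposition of \cite{BP3}. Fix $B\ge1$. For a large integer $N$ put
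$$L=\log N,\qquad y=L^{11B+2},\qquad F=\{|\eta^*|\le L^{2B}\}.$$
Lemma \ref{kolm}, applied to $1+\eta\in\cG$, gives $m(\TT^\infty\setminus F)\lesssim L^{-2B}$. Factor each integer as $k=k'k''$, where the prime factors of $k'$ are at most $y$ and those of $k''$ exceed $y$.

\begin{lem}\label{almost}
There is a subspace $Z$ of $P_N\cH$, of codimension $\lesssim NL^{-B}$, such that every $f=\sum b_ke_k\in Z$ satisfies
$$\Big|\,\|Vf\|^2-\sum_r\int_F\Big|\sum_{k''=r}b_k\phi_k\Big|^2dm\,\Big|\le2L^{-B}\|f\|^2 .$$
\end{lem}
\begin{proof}
The difference is the sum of two Hermitian forms. The first is $\int_{\TT^\infty\setminus F}|\sum b_k\phi_k|^2dm$. It is positive, with trace $\lesssim NL^{-2B}$. So it has $\lesssim NL^{-B}$ eigenvalues above $L^{-B}$.

The second form has entries $0$ when $j''=k''$, and $H_{j/k}(\log j,\log k)$ otherwise. Here, for a positive rational $\varrho$,
$$H_\varrho(\alpha,\beta)=\int_F\chi(\varrho)^{c_0}e^{-\alpha\eta^*-\beta\overline{\eta^*}}\,dm .$$
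The functions $\chi(\varrho)^{c_0}$ are orthonormal. By the inequalities of Sobolev and Bessel,
$$\sum_\varrho\sup_{[0,L]^2}|H_\varrho|^2\lesssim\sum_{i,i'\in\{0,1\}}\iint_{[0,L]^2}\sum_\varrho|\partial_\alpha^i\partial_\beta^{i'}H_\varrho|^2\lesssim L^{2+8B}.$$
If $j''\ne k''$, then the numerator or the denominator of $j/k$ in lowest terms exceeds $y$. Such a ratio comes from at most $N/y$ pairs $j,k\le N$. The squared Hilbert--Schmidt norm of the second form is thus $\lesssim NL^{2+8B}/y=NL^{-3B}$. So it has $\lesssim NL^{-B}$ eigenvalues of modulus above $L^{-B}$.

Take for $Z$ the orthogonal complement of the eigenvectors belonging to all these exceptional eigenvalues.
\end{proof}

\subsection*{Proof of Theorem \ref{positive}}
1) By monotonicity, the hypothesis gives $m(E_\varphi(\vartheta+\delta))\lesssim\delta^{\gamma_0}$ with $\gamma_0=2(1+\varepsilon)/p$. Hence $\lambda(u)\lesssim u^{-\gamma_0}$. Choose an integer $h\ge2$ and $\kappa>0$ such that
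$$\gamma=\gamma_0(1-1/h)-\kappa>2/p,$$
and take $B>\gamma+p\gamma/2$. Let $d_h$ be the $h$-fold divisor function. Call $k\le N$ \emph{good} if $k''\ge N^{1/4}$ and $d_h(k')\le L^\kappa$.

If $k$ is not good, then $k\le\sqrt N$, or $k'>N^{1/4}$, or $d_h(k')>L^\kappa$. We count these integers by Rankin's method. For any fixed $j\ge1$, their number is at most
$$\sqrt N+N^{1-1/(4\log y)}\sum_a\frac{a^{1/\log y}}{a}+NL^{-\kappa j}\sum_a\frac{d_h(a)^j}{a},$$
where $a$ runs over the integers with no prime factor above $y$. Both sums are Euler products of size $(\log y)^{O(1)}$. Taking $j$ large, we see that only $\lesssim NL^{-B}$ integers fail to be good.

For a Dirichlet polynomial $g=\sum\gamma_ae_a$, the Cauchy--Schwarz inequality and the submultiplicativity of $d_h$ give the familiar bound $\|g^h\|^2\le(\sum|\gamma_a|^2d_h(a))^h$ (see \cite{S}). Since $(Vg)^h=V(g^h)$, it follows that
$$\Big\|\sum\gamma_a\phi_a\Big\|_{L^{2h}(m)}^2\le\sum|\gamma_a|^2d_h(a).$$
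Let $(b_k)$ be supported on good integers. By H\"older's inequality, for each $r\ge N^{1/4}$,
\begin{align*}
\int\Big|\sum_{k''=r}b_k\phi_k\Big|^2dm&=\int r^{-2\Re\eta^*}\Big|\sum_{k''=r}b_k\phi_{k'}\Big|^2dm\\
&\le\lambda(L/4)^{1-1/h}L^\kappa\sum_{k''=r}|b_k|^2\lesssim L^{-\gamma}\sum_{k''=r}|b_k|^2 .
\end{align*}
By Lemma \ref{almost}, $\|Vf\|^2\lesssim L^{-\gamma}\|f\|^2$ on a subspace of $P_N\cH$ of codimension $\lesssim NL^{-B}$.

Given a large $n$, take $N=\lfloor n(\log n)^{p\gamma/2}\rfloor$. The codimension is then less than $n$. From
$$C_\varphi=VDP_n+VP_ND(I-P_n)+VD(I-P_N)$$
we get
$$a_{2n}(C_\varphi)\le n^{-1/p}a_n(VP_N)+N^{-1/p}\lesssim n^{-1/p}(\log n)^{-\gamma/2}.$$
As $p\gamma/2>1$, we conclude that $C_\varphi\in\cS_p$.

2) Take $B>1+2/p$. Since $y$ is a power of $\log N$, the number of $k\le N$ with $k'=1$ is $\asymp N/\log y\asymp N/\log L$ (see \cite[Chapter III.6]{T}). The span of the corresponding $e_k$ meets $Z$ in a subspace of dimension $\gtrsim N/\log L$. On this subspace each inner sum in Lemma \ref{almost} has at most one term, so
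$$\|Vf\|^2\ge\big(\lambda(L)-CL^{-B}\big)\|f\|^2 .$$
Given a large $n$, choose $N\asymp n\log\log n$ so that the dimension is at least $n$. We have $a_n(VP_N)\le N^{1/p}a_n(C_\varphi)$ and $L\le2\log n$. Hence
$$\lambda(2\log n)\lesssim(n\log\log n)^{2/p}a_n(C_\varphi)^2+(\log n)^{-B}.$$
Since $C_\varphi\in\cS_p$ and $Bp/2>1$, this gives
$$\sum_{n\ge16}\frac{\lambda(2\log n)^{p/2}}{n\log\log n}<\infty .$$
Finally, $\lambda(2u)\ge e^{-4}m(E_\varphi(\vartheta+1/u))$. Comparing the sum with an integral and putting $\delta=1/\log n$ gives the assertion. \hfill$\Box$

\begin{rem}
If $m(E_\varphi(\vartheta+\delta))\asymp\delta^\gamma$, then $C_\varphi\in\cS_{1/\vartheta}$ for $\gamma>2\vartheta$, and $C_\varphi\notin\cS_{1/\vartheta}$ for $\gamma\le2\vartheta$. For general level sets and $p\ne2$ we do not have an exact criterion in positive characteristic. In characteristic zero and for $p<1$, Theorem \ref{nogo} excludes criteria of Luecking's type, and we do not have a replacement beyond Remark \ref{bounded}.
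\end{rem}

\end{document}
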